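\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbf{W}_{1,p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Minimal solutions with sub-natural growth terms]
{A short proof of the existence of minimal solutions to quasilinear
elliptic equations with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara and Seesanea proved that the equation
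\[
-\Delta_p u=\sigma u^q+\mu \quad\text{in } \R^n,
\qquad 1<p<n,\quad 0<q<p-1,
\]
has a minimal positive $p$-superharmonic solution, with finite generalized
energy and in a Lorentz space, if the measures $\sigma$ and $\mu$ have finite
generalized Wolff energies. We give a short proof of their theorem. It uses one
increasing sequence and one a priori bound, and it needs neither pointwise
potential estimates for solutions nor renormalized solutions. The same proof
covers equations with several sub-natural growth terms.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the quasilinear problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_p u=\sigma u^q+\mu,\quad u>0 \quad\text{in } \R^n,\\
\displaystyle\liminf_{|x|\to\infty}u(x)=0.
\end{cases}
\end{equation}
Here $\Delta_p$ is the $p$-Laplacian, $1<p<n$, the exponent $q$ lies in the
sub-natural range $0<q<p-1$, and $\sigma,\mu$ are nonnegative Radon measures.
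Conditions on the data are expressed through the Wolff potential
\[
\W\omega(x):=\int_0^\infty
\left(\frac{\omega(B(x,t))}{t^{n-p}}\right)^{\frac1{p-1}}\frac{dt}{t}.
\]

For $p=2$ and $\mu=0$, bounded solutions were studied by Brezis and Kamin
\cite{BK}. Cao and Verbitsky characterized the existence of finite energy
solutions \cite{CV1} and of $p$-superharmonic solutions \cite{CV2} when $\mu=0$.
Seesanea and Verbitsky treated solutions in Lebesgue spaces for $\mu=0$
\cite{SV1}, and finite energy solutions for general $\mu$ \cite{SV2}.
Hara and Seesanea \cite{HS} unified the last two existence results under the
conditions
\begin{gather}
\int_{\R^n}(\W\sigma)^{\frac{(\gamma+q)(p-1)}{p-1-q}}\,d\sigma<\infty,
\label{eq:sigma}\\
\int_{\R^n}(\W\mu)^{\gamma}\,d\mu<\infty.
\label{eq:mu}
\end{gather}
Later, Hara \cite{H1,H2} developed a counterpart of the theory in bounded
domains, Verbitsky \cite{V2} found an existence criterion and bilateral estimates
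for \eqref{eq:main} in terms of intrinsic potentials, and Phuc and Verbitsky
\cite{PV} studied uniqueness.

Our aim is a simpler proof of the main theorem of \cite{HS}. We write $\nu[u]$ for
the Riesz measure of $u$; solutions and minimality are understood as in
Definition \ref{def:sol}.

\begin{Thm}[{\cite[Theorem 1.1]{HS}}]\label{thm:main}
Let $1<p<n$, $0<q<p-1$ and $0<\gamma<\infty$, and put
\begin{equation}\label{eq:indices}
\rho=p-1+\gamma,\qquad r=\frac{n\rho}{n-p}.
\end{equation}
If $\sigma$ and $\mu$ are not both zero and satisfy \eqref{eq:sigma} and
\eqref{eq:mu}, then \eqref{eq:main} has a minimal $p$-superharmonic solution $u$,
and
\begin{equation}\label{eq:conclusion}
\int_{\R^n}u^\gamma\,d\nu[u]<\infty,\qquad u\in L^{r,\rho}(\R^n).
\end{equation}
\end{Thm}

The proof in \cite{HS} compares solutions with Wolff potentials by the
Kilpel\"ainen--Mal\'y estimates \cite{KM}, and takes two successive limits. Its
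bounds come from the Hedberg--Wolff theorem \cite{HW}, a mutual energy estimate
derived from Picone's inequality, a weighted norm inequality from \cite{SV1}, and
duality in Lorentz spaces. For minimality it uses an explicit subsolution, the
lower bound for supersolutions in \cite{CV1}, and a comparison principle for
renormalized solutions.

We use none of these results. We solve Dirichlet problems in expanding balls,
feeding each solution, truncated, into the next right-hand side. A trace
inequality (Theorem \ref{thm:trace}), applied to a power of the truncated
solution, bounds the $\sigma$-term and the $\mu$-term in the same way. Thus the
interaction between the two measures never has to be estimated, and the Lorentz
bound is just Sobolev's inequality. The iteration starts from a small multiple of
an indicator function. This function lies below a multiple $tw$ of any given
nontrivial supersolution $w$, and each step replaces $t$ by $t^{q/(p-1)}$, which
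gives minimality. The trace inequality and the comparison principle
(Theorem \ref{thm:comparison}) are proved in full. What we quote is textbook
material and the weak continuity theorem of Trudinger and Wang \cite{TW}, which is
also used in \cite{HS}.

Several ideas come from earlier work. The trace inequality is due to Verbitsky
\cite[Theorem 1.11]{V1}. Our proof uses the dyadic potential of \cite{HW}, and is
related to the comparison of fractional integrals with maximal functions in
\cite{MW}. The truncation of the measures, the test function $u^\gamma$, and the
use of H\"older's inequality in Corollary \ref{cor:apriori} follow
\cite[Section 3]{HS}. Closest to that corollary is the proof of
\cite[Theorem 1.1]{H2}, where a trace inequality is applied to a power of the
solution of $-\Delta_pu=\sigma$; see also \cite[Section 4]{H1}. Versions of the
comparison principle appear in \cite[Lemma 5.2]{CV2}, \cite[Theorem 3.1]{H1} and
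\cite{PV}. Step 1 of our proof of it is a special case of the theorem of
Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{KKT} that superharmonic
functions are locally renormalized solutions. The scaling argument is the
classical one for concave operators of Krasnosel'ski\u{\i} \cite{K}; compare
\cite{PV}. We have not found the present proofs of Theorems \ref{thm:trace} and
\ref{thm:comparison} in the literature.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:trace}
contains the trace inequality and the a priori bound, and Section
\ref{sec:comparison} the comparison principle. Theorem \ref{thm:main} is proved in
Section \ref{sec:construction} and extended to several growth terms in Section
\ref{sec:several}.

\subsection*{Notation}
Throughout, $1<p<n$ and $p'=p/(p-1)$.
\begin{itemize}
\item $B$ is an open ball, and $tB$ is the concentric ball with $t$ times its
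radius.
\item $\M^+(\R^n)$ is the set of nonnegative Radon measures on $\R^n$.
\item $\one_E$ is the indicator function of $E$, and $f_E=\fint_Ef\,dx$ is the
mean of $f$ on $E$.
\item $A(\xi):=|\xi|^{p-2}\xi$ for $\xi\in\R^n$, and $\|\cdot\|_p$ is the norm of
$L^p(\R^n,dx)$.
\end{itemize}
Integrals without a domain are over $\R^n$. The letter $C$ stands for positive
constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

The terms \emph{quasieverywhere} (q.e.) and \emph{quasicontinuous} refer to the
Sobolev $p$-capacity. For a compact set $E$, this is the infimum of
$\|\varphi\|_{W^{1,p}}^p$ over $\varphi\in C_c^\infty(\R^n)$ with $\varphi\ge1$ on
$E$. We use the following facts from \cite[Chapters 1, 2 and 4]{HKM}. Every
Sobolev function has a quasicontinuous representative, unique q.e., and we always
choose it. A convergent sequence in $W^{1,p}(\R^n)$ has a subsequence converging
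q.e.\ to its limit. Functions in $W_0^{1,p}(B)$ are extended by zero, and so become
quasicontinuous elements of $W^{1,p}(\R^n)$. If $f\in W^{1,p}(B)$ and
$0\le f\le g\in W_0^{1,p}(B)$, then $f\in W_0^{1,p}(B)$.

With $f^*$ the decreasing rearrangement of $f$, the Lorentz space $L^{a,b}(\R^n)$
is defined by the finiteness of
\[
\|f\|_{L^{a,b}}:=
\left(\int_0^\infty\bigl(t^{1/a}f^*(t)\bigr)^b\frac{dt}{t}\right)^{1/b}.
\]
Sobolev's inequality in this scale \cite{O,P} reads
\begin{equation}\label{eq:sobolev}
\|\varphi\|_{L^{np/(n-p),\,p}}\le C(n,p)\|\nabla\varphi\|_p,
\qquad \varphi\in W^{1,p}(\R^n).
\end{equation}

\subsection{$p$-Laplacian and $p$-superharmonic functions}

Let $\Omega\subset\R^n$ be a domain. A function $w\in W^{1,p}_{\loc}(\Omega)$ is a
\emph{weak supersolution} if $\int_\Omega A(\nabla w)\cdot\nabla\varphi\,dx\ge0$
for all nonnegative $\varphi\in C_c^\infty(\Omega)$, and a \emph{weak subsolution}
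if $-w$ is a weak supersolution. Continuous functions with both properties are
\emph{$p$-harmonic}. A lower semicontinuous function
$w\colon\Omega\to(-\infty,\infty]$, $w\not\equiv\infty$, is
\emph{$p$-superharmonic} if, for every domain $D\Subset\Omega$, it majorizes in $D$
each $p$-harmonic $h\in C(\overline D)$ that it majorizes on $\partial D$.

Every weak supersolution has a $p$-superharmonic representative. A nonnegative
$p$-superharmonic function $w$ has the following properties; see
\cite[Chapters 7, 10 and 21]{HKM}.
\begin{itemize}
\item It is quasicontinuous, and either $w>0$ everywhere or $w\equiv0$.
\item $w(x)=\lim_{t\to0}\essinf_{B(x,t)}w$ for every $x$. Hence its infimum on an
open set is its essential infimum, and an a.e.\ inequality between two such
functions holds everywhere.
\item Each truncation $w_N:=\min\{w,N\}$ is a weak supersolution. The function
$Dw:=\lim_{N\to\infty}\nabla w_N$ satisfies $|Dw|^{p-1}\in L^1_{\loc}(\Omega)$,
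and there is a unique nonnegative Radon measure $\nu[w]$, the \emph{Riesz measure},
with
\begin{equation}\label{eq:riesz}
\int_\Omega A(Dw)\cdot\nabla\varphi\,dx=\int_\Omega\varphi\,d\nu[w],
\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{itemize}
Note that $\nu[tw]=t^{p-1}\nu[w]$ for $t>0$. We also need the Caccioppoli
inequality, the weak Harnack inequality, and the local boundedness of subsolutions.

\begin{Lem}[{\cite[Chapter 3]{HKM}, \cite{T}}]\label{lem:local}
Let $B$ have radius $R$, let $\epsilon>0$, and let $0<s<n(p-1)/(n-p)$. If $z$ is a
weak supersolution in $4B$ with a positive lower bound, then
\begin{equation}\label{eq:super}
\fint_B|\nabla z|^pz^{-1-\epsilon}\,dx\le\frac{C}{R^p}\fint_{2B}z^{p-1-\epsilon}\,dx,
\qquad
\fint_{2B}z^s\,dx\le C\bigl(\essinf_Bz\bigr)^s.
\end{equation}
If $y$ is a nonnegative weak subsolution in $2B$, then
\begin{equation}\label{eq:sub}
\esssup_By^p\le C\fint_{2B}y^p\,dx.
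\end{equation}
The constants depend only on $n,p,\epsilon$ and $s$.
\end{Lem}

\begin{Thm}[{\cite[Lemma 7.3]{HKM}, \cite[Theorem 3.1]{TW}}]\label{thm:limit}
Let $u_k$ be nonnegative and $p$-superharmonic in $\Omega$, with
$u_k\uparrow u\not\equiv\infty$. Then $u$ is $p$-superharmonic, and
$\int_\Omega\varphi\,d\nu[u_k]\to\int_\Omega\varphi\,d\nu[u]$ for all
$\varphi\in C_c^\infty(\Omega)$.
\end{Thm}

\subsection{Dirichlet problems in balls}

Let $\F$ be the class of compactly supported $\lambda\in\M^+(\R^n)$ that vanish on
sets of capacity zero and satisfy
$\int|\varphi|\,d\lambda\le C(\lambda)\|\nabla\varphi\|_p$ for all
$\varphi\in W^{1,p}(\R^n)$. It is closed under sums, positive multiples, and
passage to smaller measures. For $\lambda\in\F$, the strictly convex coercive
functional $\frac1p\|\nabla v\|_p^p-\int v\,d\lambda$ has a unique minimizer $v$ in
$W_0^{1,p}(B)$, characterized by
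\begin{equation}\label{eq:weak}
\int_BA(\nabla v)\cdot\nabla\varphi\,dx=\int\varphi\,d\lambda,
\qquad\varphi\in W_0^{1,p}(B).
\end{equation}
It is a weak supersolution, and the choice $\varphi=\min\{v,0\}$ shows that
$v\ge0$. We denote by $G_B\lambda$ its $p$-superharmonic representative, extended
by zero. Its Riesz measure in $B$ is $\lambda$, it is positive in $B$ if
$\lambda(B)>0$, and $G_B(t\lambda)=t^{1/(p-1)}G_B\lambda$ for $t>0$.

\section{A trace inequality and its consequences}\label{sec:trace}

Wolff potentials enter the proof only through the next inequality.

\begin{Thm}\label{thm:trace}
Let $\omega\in\M^+(\R^n)$ satisfy $\W\omega<\infty$ $\omega$-a.e. Then $\omega$
vanishes on sets of capacity zero, and
\begin{equation}\label{eq:trace}
\int\frac{|\varphi|^p}{(\W\omega)^{p-1}}\,d\omega\le C(n,p)\|\nabla\varphi\|_p^p,
\qquad\varphi\in W^{1,p}(\R^n).
\end{equation}
\end{Thm}

We deduce it from a decomposition that does not involve $\omega$. Below, $P$ and
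$Q$ range over the half-open dyadic cubes, $\ell(Q)$ is the side length of $Q$, and
$\widehat Q$ is its parent.

\begin{Lem}\label{lem:dyadic}
For each $\varphi\in C_c^\infty(\R^n)$ there are numbers $d_Q\ge0$ such that
\[
|\varphi(x)|\le C\sum_{Q\ni x}\ell(Q)\,d_Q\quad(x\in\R^n),
\qquad
\sum_Q|Q|\,d_Q^p\le C\|\nabla\varphi\|_p^p,
\]
where $C=C(n,p)$.
\end{Lem}

\begin{proof}
Put $f=|\nabla\varphi|$, $m_Q=\sup_{P\supseteq Q}f_P$ and
$d_Q=m_Q-m_{\widehat Q}\ge0$. Since $m_Q\to0$ as $\ell(Q)\to\infty$, we have
$f_Q\le m_Q=\sum_{P\supseteq Q}d_P$. The Poincar\'e inequality gives
$|\varphi_Q-\varphi_{\widehat Q}|\le C\ell(\widehat Q)f_{\widehat Q}$, and
$\varphi(x)$ is the telescoping sum of $\varphi_Q-\varphi_{\widehat Q}$ over
$Q\ni x$. Therefore
\[
|\varphi(x)|\le C\sum_{Q\ni x}\ell(Q)f_Q
\le C\sum_{Q\ni x}\ell(Q)\sum_{P\supseteq Q}d_P
=2C\sum_{P\ni x}\ell(P)\,d_P.
\]
Moreover, $\sum_{Q\ni x}d_Q=\sup_{Q\ni x}f_Q$ is the dyadic maximal function
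$Mf(x)$. By the maximal theorem,
\[
\sum_Q|Q|\,d_Q^p=\int\sum_{Q\ni x}d_Q^p\,dx\le\int(Mf)^p\,dx\le C\|f\|_p^p.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We may assume $\omega\ne0$, so that $\W\omega>0$ everywhere. Let first
$\varphi\in C_c^\infty(\R^n)$. For $\omega$-a.e.\ $x$, every $Q\ni x$ has
$\omega(Q)>0$. For such $x$, Lemma \ref{lem:dyadic} and H\"older's inequality give
\[
|\varphi(x)|^p\le C
\Biggl(\sum_{Q\ni x}\Bigl(\frac{\omega(Q)}{\ell(Q)^{n-p}}\Bigr)^{\frac1{p-1}}\Biggr)^{p-1}
\sum_{Q\ni x}\frac{|Q|\,d_Q^p}{\omega(Q)}.
\]
The first sum is at most $C\,\W\omega(x)$, because $Q\subset B(x,t)$ for
$\sqrt n\,\ell(Q)<t<2\sqrt n\,\ell(Q)$. The integral of the second sum against
$\omega$ is at most $\sum_Q|Q|d_Q^p$. This proves \eqref{eq:trace} for smooth
$\varphi$.

In particular, $\int_E(\W\omega)^{1-p}\,d\omega=0$ for every compact set $E$ of
capacity zero, and so $\omega(E)=0$. By inner regularity, the same holds for Borel
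sets of capacity zero. For general $\varphi$, take functions in $C_c^\infty(\R^n)$
converging to $\varphi$ in $W^{1,p}(\R^n)$ and q.e., and apply Fatou's lemma.
\end{proof}

\begin{Cor}\label{cor:truncation}
Let $\omega$ be as in Theorem \ref{thm:trace}. For integers $k\ge1$, let $\omega_k$
be the restriction of $\omega$ to $\{x:|x|\le k,\ \W\omega(x)\le k\}$. Then
$\omega_k\in\F$, and these sets increase to a set of full $\omega$-measure.
\end{Cor}

\begin{proof}
The measure $\omega_k$ is finite, and
$\int|\varphi|^p\,d\omega_k\le Ck^{p-1}\|\nabla\varphi\|_p^p$ by \eqref{eq:trace}.
H\"older's inequality gives $\omega_k\in\F$. The last assertion is the hypothesis
on $\omega$.
\end{proof}

The following is our only a priori bound.

\begin{Cor}\label{cor:apriori}
Let $q,\gamma,\rho,r,\sigma,\mu$ be as in Theorem \ref{thm:main}. Let
$\lambda\in\F$, $N>0$ and $h=\min\{G_B\lambda,N\}$, and suppose that
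$\lambda\le h^q\sigma+\mu$. Then
\[
\int h^{\gamma+q}\,d\sigma+\int h^\gamma\,d\mu+\|h\|_{L^{r,\rho}}\le C,
\]
where $C$ depends only on $n,p,q,\gamma$ and the integrals in \eqref{eq:sigma} and
\eqref{eq:mu}.
\end{Cor}

\begin{proof}
Put $v=G_B\lambda$ and $z=h^{\rho/p}$. For $0<\delta<N$, both
$z_\delta=(z-\delta^{\rho/p})_+$ and $(h^\gamma-\delta^\gamma)_+$ are Lipschitz
functions of $v$ that vanish where $v=0$, so they lie in $W_0^{1,p}(B)$. Testing
\eqref{eq:weak} with the second one, we get
\[
\gamma\Bigl(\frac p\rho\Bigr)^p\|\nabla z_\delta\|_p^p
=\gamma\int_{\{\delta<v<N\}}v^{\gamma-1}|\nabla v|^p\,dx
=\int(h^\gamma-\delta^\gamma)_+\,d\lambda
\le\int h^\gamma\,d\lambda<\infty.
\]
Since $z_\delta\to z$ uniformly as $\delta\to0$, it follows that
$z\in W_0^{1,p}(B)$ and that the finite number $X=\|\nabla z\|_p^p$ satisfies
\begin{equation}\label{eq:X}
X\le C\int h^\gamma\,d\lambda
\le C\Bigl(\int h^{\gamma+q}\,d\sigma+\int h^\gamma\,d\mu\Bigr).
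\end{equation}
Let $(\omega,s)$ be either $(\sigma,q)$ or $(\mu,0)$. In both cases
$\W\omega<\infty$ $\omega$-a.e., and $(\gamma+s)+(p-1-s)=\rho$. By H\"older's
inequality and \eqref{eq:trace},
\begin{equation}\label{eq:holder}
\int h^{\gamma+s}\,d\omega
\le\left(\int\frac{z^p\,d\omega}{(\W\omega)^{p-1}}\right)^{\frac{\gamma+s}{\rho}}
\left(\int(\W\omega)^{\frac{(\gamma+s)(p-1)}{p-1-s}}\,d\omega\right)^{\frac{p-1-s}{\rho}}
\le CX^{\frac{\gamma+s}{\rho}}.
\end{equation}
Thus $X\le C(X^{(\gamma+q)/\rho}+X^{\gamma/\rho})$. Both exponents are less than
one, so $X\le C$. Now \eqref{eq:holder} bounds the two integrals, and
\eqref{eq:sobolev} gives
$\|h\|_{L^{r,\rho}}^\rho=\|z\|_{L^{np/(n-p),\,p}}^p\le CX$.
\end{proof}

\section{A comparison principle}\label{sec:comparison}

\begin{Thm}\label{thm:comparison}
Let $B\Subset\Omega$ and $\lambda\in\F$. If $w\ge0$ is $p$-superharmonic in
$\Omega$ and $\lambda\le\nu[w]$ in $\Omega$, then $G_B\lambda\le w$ in $B$.
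\end{Thm}

Since $w$ need not lie in $W^{1,p}_{\loc}(\Omega)$, Sobolev test functions cannot
be inserted directly into \eqref{eq:riesz}. The next lemma allows us to reach the
ones we need by mollification.

\begin{Lem}\label{lem:flux}
Let $w\ge0$ be $p$-superharmonic in $\Omega$, and let $8B\Subset\Omega$. If
$\inf_Bw\le N$, then
\[
\left(\fint_B|Dw|^{p-1}\,dx\right)^{p'}\le C(n,p)\fint_{8B}|\nabla w_N|^p\,dx.
\]
\end{Lem}

\begin{proof}
Let $R$ be the radius of $B$, and put $a=\inf_Bw$ and $m=\inf_{4B}w$. Fix
$0<\epsilon<\min\{p-1,p/(n-p)\}$. For $l>a$ and $\delta>0$, apply H\"older's
inequality and \eqref{eq:super} to $z=w_l-m+\delta$:
\[
\fint_B|\nabla z|^{p-1}\,dx
\le\left(\fint_B|\nabla z|^pz^{-1-\epsilon}\,dx\right)^{\frac1{p'}}
\left(\fint_Bz^{(1+\epsilon)(p-1)}\,dx\right)^{\frac1p}
\le C\Bigl(\frac{a-m+\delta}{R}\Bigr)^{p-1}.
\]
Letting $l\to\infty$ and $\delta\to0$, we see that the left-hand side in the lemma
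is at most $C(a-m)^p/R^p$. The function $y=a-w_a$ is a nonnegative weak subsolution
that vanishes on $B$, and $|\nabla y|\le|\nabla w_N|$ because $a\le N$. By
\eqref{eq:sub} and the Poincar\'e inequality,
\[
(a-m)^p=\esssup_{4B}y^p\le C\fint_{8B}y^p\,dx
\le CR^p\fint_{8B}|\nabla w_N|^p\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $v=G_B\lambda$, and for $N>0$ put $\varphi_N=(\min\{v,N\}-w_N)_+$ in $B$. Since
$0\le\varphi_N\le v$, we have $\varphi_N\in W_0^{1,p}(B)$. Almost everywhere,
$\nabla\varphi_N$ equals $\nabla v-Dw$ on $S_N=B\cap\{w<v<N\}$, equals $-Dw$ on
$T_N=B\cap\{w<N\le v\}$, and vanishes elsewhere.

\smallskip\noindent\textbf{Step 1.} We claim that, with $E=B\cap\{w<N\}$,
\begin{equation}\label{eq:test}
\int\varphi_N\,d\lambda\le\int_EA(Dw)\cdot\nabla\varphi_N\,dx.
\end{equation}
Let $\eta_\tau$ be a standard radial mollifier supported in $B(0,\tau)$. For small
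$\tau$, \eqref{eq:riesz} gives
\[
\int\varphi_N*\eta_\tau\,d\lambda
\le\int_\Omega\varphi_N*\eta_\tau\,d\nu[w]
=\int_E\bigl(A(Dw)*\eta_\tau\bigr)\cdot\nabla\varphi_N\,dx.
\]
For $x\in E$, Lemma \ref{lem:flux} applies to $B(x,\tau)$ and yields
\[
|A(Dw)*\eta_\tau(x)|^{p'}\le C\fint_{B(x,8\tau)}|\nabla w_N|^p\,dy.
\]
Integrating in $x$ shows that $A(Dw)*\eta_\tau$ stays bounded in $L^{p'}(E)$ as
$\tau\to0$. It converges to $A(Dw)$ in $L^1(E)$, and hence weakly in $L^{p'}(E)$.
Along a subsequence, $\varphi_N*\eta_\tau\to\varphi_N$ q.e., so Fatou's lemma gives
\eqref{eq:test}.

\smallskip\noindent\textbf{Step 2.} By \eqref{eq:weak} and \eqref{eq:test},
$\int_E(A(\nabla v)-A(Dw))\cdot\nabla\varphi_N\,dx\le0$. On $T_N$ the integrand is
$|Dw|^p-A(\nabla v)\cdot Dw$, which is at least $(|Dw|^p-|\nabla v|^p)/p'$ by
Young's inequality. Hence
\[
\int_{S_N}\bigl(A(\nabla v)-A(Dw)\bigr)\cdot(\nabla v-Dw)\,dx
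+\frac1{p'}\int_{T_N}|Dw|^p\,dx
\le\frac1{p'}\int_{\{v\ge N\}}|\nabla v|^p\,dx,
\]
and the right-hand side tends to zero as $N\to\infty$. The first integral is
nonnegative and nondecreasing in $N$, so it is zero for every $N$. By strict
monotonicity of $A$, $\nabla v=Dw$ a.e.\ on $S_N$. Therefore
$\|\nabla\varphi_N\|_p^p=\int_{T_N}|Dw|^p\,dx\to0$. Since $\varphi_N\to(v-w)_+$
a.e.\ in $B$, the Poincar\'e inequality gives $v\le w$ a.e., and thus everywhere,
in $B$.
\end{proof}

\section{Construction of minimal solutions to \eqref{eq:main}}\label{sec:construction}

We use the notion of solution from \cite[Definition 4.1]{HS}.

\begin{Def}\label{def:sol}
Let $w\ge0$ be $p$-superharmonic in $\R^n$, with $w\in L^q_{\loc}(\R^n,d\sigma)$. It
is a \emph{supersolution} of the equation in \eqref{eq:main} if
$\nu[w]\ge w^q\sigma+\mu$, and a \emph{solution} if equality holds. A solution $u$
of \eqref{eq:main} is \emph{minimal} if $u\le w$ in $\R^n$ for every supersolution
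$w\not\equiv0$.
\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=q/(p-1)\in(0,1)$ and $B_k=B(0,k+2)$. Let $\sigma_k,\mu_k\in\F$ be the
restrictions given by Corollary \ref{cor:truncation}. Fix $j\ge1$ with
$\sigma_j+\mu_j\ne0$. This measure is carried by the compact set
$K=\{|x|\le j\}\subset B_{j-1}$. The function $v=G_{B_{j-1}}(\sigma_j+\mu_j)$ is
positive and lower semicontinuous in $B_{j-1}$, so we can choose $0<\epsilon\le1$
with $\epsilon^{1-\theta}\le\min_Kv$. Define $u_{j-1}=\epsilon\one_K$ and, for
$k\ge j$,
\begin{equation}\label{eq:iteration}
\lambda_k=\min\{u_{k-1},k\}^q\,\sigma_k+\mu_k,\qquad u_k=G_{B_k}\lambda_k.
\end{equation}
This makes sense because $\lambda_k\le k^q\sigma_k+\mu_k$, so that
$\lambda_k\in\F$.

\smallskip\noindent\textbf{Step 1.} The sequence increases. Indeed,
$\lambda_j\ge\epsilon^q(\sigma_j+\mu_j)$, so Theorem \ref{thm:comparison} gives
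$u_j\ge\epsilon^\theta v\ge\epsilon$ on $K$. Thus $u_{j-1}\le u_j$. If
$u_{k-1}\le u_k$, then $\lambda_k\le\lambda_{k+1}$, and Theorem
\ref{thm:comparison} with $\Omega=B_{k+1}$ gives $u_k\le u_{k+1}$. Let
$u=\lim_ku_k$. Since $\lambda_k\ge\lambda_j\ne0$, each $u_k$ with $k\ge j$ is
positive in $B_k$. Hence $u>0$ in $\R^n$.

\smallskip\noindent\textbf{Step 2.} The limit is a solution. The functions
$h_k=\min\{u_k,k\}$ increase to $u$, and $\lambda_k\le h_k^q\sigma+\mu$ by Step 1.
Corollary \ref{cor:apriori} and monotone convergence give
\begin{equation}\label{eq:bound}
\int u^{\gamma+q}\,d\sigma+\int u^\gamma\,d\mu+\|u\|_{L^{r,\rho}}<\infty.
\end{equation}
In particular, $u$ is finite a.e.\ and $|\{u>t\}|<\infty$ for all $t>0$, so
$\liminf_{|x|\to\infty}u(x)=0$. By Theorem \ref{thm:limit}, applied in each ball,
$u$ is $p$-superharmonic in $\R^n$. For nonnegative $\varphi\in C_c^\infty(\R^n)$,
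the same theorem and monotone convergence yield
\[
\int\varphi\,d\nu[u]=\lim_{k\to\infty}\int\varphi\,d\lambda_k
=\int\varphi u^q\,d\sigma+\int\varphi\,d\mu.
\]
Thus $u\in L^q_{\loc}(\R^n,d\sigma)$ and $\nu[u]=u^q\sigma+\mu$. Now
\eqref{eq:bound} is precisely \eqref{eq:conclusion}.

\smallskip\noindent\textbf{Step 3.} The solution is minimal. Let $w\not\equiv0$ be
a supersolution. If $u_{k-1}\le tw$ for some $t\ge1$, then
\[
\lambda_k\le t^q(w^q\sigma+\mu)\le t^q\nu[w]=\nu[t^\theta w],
\]
and so $u_k\le t^\theta w$ by Theorem \ref{thm:comparison}. As $w$ is positive and
lower semicontinuous, $u_{j-1}=\epsilon\one_K\le tw$ for some $t\ge1$. By
induction, $u_{j-1+i}\le t^{\theta^i}w$ for all $i\ge0$. Letting $i\to\infty$, we
obtain $u\le w$.
\end{proof}

\section{Equations with several sub-natural growth terms}\label{sec:several}

The argument also gives \cite[Theorem 6.1]{HS}. Solutions and minimality are
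defined as above, with the new right-hand side.

\begin{Thm}
Let $0<\gamma<\infty$ and $0<q_1,\dots,q_M<p-1$. Let
$\sigma^{(1)},\dots,\sigma^{(M)},\mu\in\M^+(\R^n)$ be not all zero. Suppose that
each pair $(\sigma^{(m)},q_m)$ satisfies \eqref{eq:sigma} and that $\mu$ satisfies
\eqref{eq:mu}. Then the problem
\[
-\Delta_pu=\sum_{m=1}^M\sigma^{(m)}u^{q_m}+\mu,\quad u>0\quad\text{in }\R^n,
\qquad\liminf_{|x|\to\infty}u(x)=0,
\]
has a minimal $p$-superharmonic solution, and this solution satisfies
\eqref{eq:conclusion}.
\end{Thm}

\begin{proof}
Put $q=\max_mq_m$. In \eqref{eq:iteration} take
$\lambda_k=\sum_m\min\{u_{k-1},k\}^{q_m}\sigma_k^{(m)}+\mu_k$, and use
$\sum_m\sigma_j^{(m)}+\mu_j$ to choose $j$, $v$ and $\epsilon$. Steps 1 and 3 are
unchanged, since $\epsilon^{q_m}\ge\epsilon^q$ and $t^{q_m}\le t^q$ for
$\epsilon\le1\le t$. In the proof of Corollary \ref{cor:apriori}, apply
\eqref{eq:holder} to each pair $(\sigma^{(m)},q_m)$ and to $(\mu,0)$. This gives
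$X\le C\sum_mX^{(\gamma+q_m)/\rho}+CX^{\gamma/\rho}$, so again $X\le C$, and Step 2
follows as before.
\end{proof}

\end{document}
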